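\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Separability of exceptional pseudocyclic schemes]{A short proof of the characterization of exceptional pseudocyclic association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, He, Ponomarenko, and Vasil'ev showed that, with three possible exceptions, the Hollmann and Passman schemes are determined up to isomorphism by their $3$-dimensional intersection numbers. We give a short computer-free proof that leaves no exceptions. For all but four of these schemes, it shows that the $2$-dimensional intersection numbers suffice. The proof is a counting argument that uses only the parameters of a pseudocyclic scheme; one scheme, on $496$ points, is treated separately.
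\end{abstract}

\maketitle

\section{Introduction}

The orbits of a transitive permutation group on pairs of points form an association scheme, and it is an old question how much of the scheme can be recovered from its numerical invariants. Ordinary intersection numbers are seldom enough. For this reason, Evdokimov and Ponomarenko~\cite{EP} introduced $m$-dimensional intersection numbers, together with the {\it separability number} $s(\cX)$: the least $m$ for which these numbers determine $\cX$ up to isomorphism.\medskip

We study this number for three families singled out by the classification of $\frac32$-transitive groups~\cite{LPS}. For $q=2^d\ge 8$, the groups $\PSL(2,q)$ and $\PGaL(2,q)$ act on the $q(q-1)/2$ lines exterior to a conic in the projective plane over~$\mF_q$. The first action gives the {\it large Hollmann scheme}. The second, for prime~$d$, gives the {\it small Hollmann scheme}. For odd $q$, the {\it Passman scheme} comes from the group acting on $\mF_q^2$ that is generated by the translations and the monomial matrices of determinant~$\pm1$. All these schemes are pseudocyclic~\cite{HX,MP}.\medskip

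Chen, He, Ponomarenko, and Vasil'ev~\cite{CHPV} called these schemes {\it exceptional}. They proved that $s(\cX)\le 2$ for the large Hollmann schemes, and that $s(\cX)\le 3$ for the Passman schemes and for the small Hollmann schemes with $d\ne 7,11,13$. The next three theorems contain these results.

\begin{theorem}\label{large}
Every large Hollmann scheme $\cX$ satisfies $s(\cX)\le 2$.
\end{theorem}

\begin{theorem}\label{small}
Every small Hollmann scheme $\cX$ satisfies $s(\cX)\le 3$. Moreover, $s(\cX)\le 2$ unless possibly $d\in\{5,7,11,13\}$.
\end{theorem}

\begin{theorem}\label{passman}
Every Passman scheme $\cX$ satisfies $s(\cX)\le 2$.
\end{theorem}

The proof in~\cite{CHPV} fixes one or two points, shows that the resulting extension of~$\cX$ is separable, and pays one dimension for each fixed point by \cite[Theorem~4.6(1)]{EP}. The same route is taken for other families in~\cite{P,R}. For the exceptional schemes, it needs formulas for intersection numbers, the theory of normal circulant schemes, a criterion for partial regularity, and computer calculations for small~$q$.\medskip

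Our starting point is that an $m$-dimensional basis relation consists of {\it pairs} of $m$-tuples. It therefore has room for $2m-1$ fixed points and one moving point (Theorem~\ref{split}). With this many fixed points, one can simply choose them at random. This gives the following bound in terms of the indistinguishing number, which equals $k-1$ for a pseudocyclic scheme of valency~$k$.

\begin{theorem}\label{bound}
Let $\cX$ be a coherent configuration of degree $n\ge2$ with indistinguishing number~$c$, and let $m\ge 2$. If
\begin{equation}\label{ineq}
c^{2m-1}\le n^{2m-3}(n-c),
\end{equation}
then $s(\cX)\le m$.
\end{theorem}

Theorem~\ref{bound} is proved in Section~\ref{sec:bound}. In Section~\ref{sec:appl}, we obtain Theorems~\ref{large}--\ref{passman} by substituting the parameters into~\eqref{ineq}. The only nontrivial scheme that escapes is the small Hollmann scheme with $d=5$. It was checked by computer in~\cite{CHPV}, and is treated by hand in Section~\ref{sec:496}.\medskip

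Several ingredients are borrowed. Distinguishing points by a random sample is an idea of Babai~\cite{B}. Recovering an isomorphism from a discrete stable coloring is a standard device in the theory of the Weisfeiler--Leman algorithm. The relations $e_{ij}$ in Section~\ref{sec:bound} are among the cylindrical relations of~\cite{EP}. The closest predecessors of Theorem~\ref{bound} are the criteria involving the indistinguishing number in~\cite{PV,P,CHPV}. The only facts about the exceptional schemes that we quote are Proposition~\ref{param} and the coordinates in Subsection~\ref{sec:coord}; both predate~\cite{CHPV}.\medskip

{\bf Notation.}

For relations $r,s$ on a finite set $\Omega$ and $\alpha\in\Omega$, we write $r^*$ for the transpose of~$r$, $r\cdot s$ for the composition, and $\alpha r$ for $\{\beta:(\alpha,\beta)\in r\}$.

For $\Delta\subseteq\Omega$, we put $1_\Delta=\{(\delta,\delta):\delta\in\Delta\}$.

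\section{Coherent configurations}

The terminology follows~\cite{CP}.

\subsection{Basic definitions}
A {\it coherent configuration} $\cX=(\Omega,S)$ of {\it degree} $|\Omega|$ is a partition $S$ of $\Omega^2$ into {\it basis relations} with three properties: $1_\Omega$ is a union of basis relations; $S$ is closed under transposition; and for $r,s,t\in S$, the {\it intersection number} $c_{rs}^t=|\alpha r\cap\beta s^*|$ is the same for all $(\alpha,\beta)\in t$. It is a {\it scheme} if $1_\Omega\in S$.

We write $r(\alpha,\beta)$ for the basis relation containing $(\alpha,\beta)$. Unions of basis relations are called {\it relations of~$\cX$}. They are closed under intersection and composition.

\subsection{Separability number}
An {\it algebraic isomorphism} from $\cX$ to $\cX'=(\Omega',S')$ is a bijection $\varphi:S\to S'$ preserving the intersection numbers; we extend it to unions of basis relations. It is {\it induced} by a bijection $f:\Omega\to\Omega'$ if $\varphi(s)=s^f$ for all $s\in S$.

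The {\it $m$-extension} $\widehat\cX$ is the coarsest coherent configuration on $\Omega^m$ whose relations include $1_D$, where $D=\{(\alpha,\dots,\alpha):\alpha\in\Omega\}$, and all
$$
s_1\otimes\dots\otimes s_m=\{(\ba,\bb):\ (a_i,b_i)\in s_i\text{ for all }i\},\qquad s_1,\dots,s_m\in S.
$$
We call $\varphi$ {\it $m$-dimensional} if there is an algebraic isomorphism $\widehat\varphi:\widehat\cX\to\widehat\cX'$ that takes $1_D$ to $1_{D'}$ and each $s_1\otimes\dots\otimes s_m$ to $\varphi(s_1)\otimes\dots\otimes\varphi(s_m)$. The number $s(\cX)$ is the least $m$ such that every $m$-dimensional algebraic isomorphism from $\cX$ is induced by a bijection.

\subsection{Pseudocyclic schemes}
For points $\alpha\ne\beta$, put
$$
c(\alpha,\beta)=\{\gamma\in\Omega:\ r(\gamma,\alpha)=r(\gamma,\beta)\}.
$$
The largest cardinality of such a set is the {\it indistinguishing number} of $\cX$. A scheme is {\it pseudocyclic of valency $k$} if $|\alpha\, r(\alpha,\beta)|=k$ and $|c(\alpha,\beta)|=k-1$ for all $\alpha\ne\beta$. This is equivalent to the usual spectral definition \cite[Theorem~3.2]{MP}.

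\subsection{Equitable partitions}
A partition of $\Omega$ is {\it equitable} if, for each class $\Delta$ and each $s\in S$, the number $|\{\gamma\in\Delta:(\gamma,\beta)\in s\}|$ depends only on the class of~$\beta$. A point that forms a class by itself is called a {\it singleton}, and the partition is {\it discrete} if every point is a singleton. Taking $\Delta=\{\gamma\}$, we see that
\begin{equation}\label{single}
\text{if $\alpha\ne\beta$ lie in one class, then every singleton lies in $c(\alpha,\beta)$.}
\end{equation}
This gives the following lemma at once.

\begin{lemma}\label{many}
An equitable partition is discrete if the number of its singletons exceeds the indistinguishing number.
\end{lemma}

We say that points $\alpha_1,\dots,\alpha_l$, not necessarily distinct, {\it split} $\cX$ if every equitable partition in which they are all singletons is discrete.

\section{An upper bound for separability number}\label{sec:bound}

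\begin{theorem}\label{split}
If a coherent configuration $\cX$ is split by points $\alpha_1,\dots,\alpha_{2m-1}$, then $s(\cX)\le m$.
\end{theorem}

\begin{proof}
For $\beta\in\Omega$, put
$$
\ba=(\alpha_1,\dots,\alpha_m),\qquad \bb_\beta=(\alpha_{m+1},\dots,\alpha_{2m-1},\beta),
$$
and color $\beta$ by the basis relation $\chi(\beta)$ of $\widehat\cX$ that contains $(\ba,\bb_\beta)$. We first show that $\chi$ is injective.

For $s\in S$, let $\tilde s=1_\Omega\otimes\dots\otimes1_\Omega\otimes s$. The tuples in $\bb_\beta\tilde s^{\,*}$ are exactly the $\bb_\gamma$ with $(\gamma,\beta)\in s$. Hence, for every basis relation $t$ of $\widehat\cX$,
\begin{equation}\label{count}
|\{\gamma:\ \chi(\gamma)=t,\ (\gamma,\beta)\in s\}|=|\ba t\cap \bb_\beta\tilde s^{\,*}|=\sum_{u\subseteq\tilde s}c_{tu}^{\chi(\beta)},
\end{equation}
where $u$ runs over basis relations of $\widehat\cX$. Thus the partition of $\Omega$ into color classes is equitable.

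Let $e_{ij}$ consist of the pairs of $m$-tuples in which the $i$th entry of the first tuple equals the $j$th entry of the second. Each $e_{ii}$ is a tensor product of relations of~$\cX$, and $e_{ij}=e_{ii}\cdot 1_D\cdot e_{jj}$. So $e_{ij}$ is a relation of $\widehat\cX$. For $i\le m$ and $j<m$, we have
\begin{align*}
\beta=\alpha_i\quad&\Leftrightarrow\quad(\ba,\bb_\beta)\in e_{im},\\
\beta=\alpha_{m+j}\quad&\Leftrightarrow\quad(\ba,\bb_\beta)\in(\Omega^m\times\Omega^m)\cdot(e_{jm}\cap1_{\Omega^m}).
\end{align*}
The conditions on the right depend only on $\chi(\beta)$. Therefore $\alpha_1,\dots,\alpha_{2m-1}$ are singletons, and $\chi$ is injective by the hypothesis.\medskip

Now let $\varphi:\cX\to\cX'$ be an $m$-dimensional algebraic isomorphism. Choose a pair $(\ba',\bb')\in\widehat\varphi(\chi(\alpha_1))$. Color $\beta'\in\Omega'$ by the basis relation $\chi'(\beta')$ of $\widehat\cX'$ containing $(\ba',\bb'_{\beta'})$, where $\bb'_{\beta'}$ is $\bb'$ with its last entry replaced by~$\beta'$. Formula~\eqref{count} holds for $\chi'$ as well, and $\widehat\varphi$ preserves its right-hand side. So, whenever $\chi'(\beta')=\widehat\varphi(\chi(\beta))$, we have
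\begin{equation}\label{transfer}
|\{\gamma':\chi'(\gamma')=\widehat\varphi(t),\ (\gamma',\beta')\in\varphi(s)\}|=|\{\gamma:\chi(\gamma)=t,\ (\gamma,\beta)\in s\}|
\end{equation}
for all $s$ and $t$.

Take $\beta=\alpha_1$, let $\beta'$ be the last entry of $\bb'$, and sum~\eqref{transfer} over~$s$. We find that the colors $t$ and $\widehat\varphi(t)$ occur equally often. As $\chi$ is injective, so is $\chi'$, and there is a bijection $f:\Omega\to\Omega'$ with $\chi'(\beta^f)=\widehat\varphi(\chi(\beta))$ for all~$\beta$. Finally, for any $(\gamma,\beta)\in s$, formula~\eqref{transfer} with $\beta'=\beta^f$ and $t=\chi(\gamma)$ gives $(\gamma^f,\beta^f)\in\varphi(s)$. Thus $f$ induces~$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Choose $2m-1$ points independently and uniformly at random. Call a point $\alpha$ {\it bad} if all the chosen points lie in $c(\alpha,\beta)$ for some $\beta\ne\alpha$. By~\eqref{ineq}, the expected number of bad points is at most
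$$
n(n-1)\Bigl(\frac cn\Bigr)^{2m-1}\le\frac{n-1}{n}\,(n-c)<n-c.
$$
Fix a choice for which more than $c$ points are not bad. Consider an equitable partition in which the chosen points are singletons. By~\eqref{single}, every point that is not bad is a singleton, so the partition is discrete by Lemma~\ref{many}. Thus the chosen points split $\cX$, and Theorem~\ref{split} applies.
\end{proof}

\section{Hollmann and Passman schemes}\label{sec:appl}

\subsection{Parameters}
The Hollmann cases of the next statement are proved in \cite[Sections~2 and~3]{HX}, and the Passman case in~\cite{MP}.

\begin{proposition}\label{param}
The large Hollmann, small Hollmann, and Passman schemes are pseudocyclic of valency $q+1$, $d(q+1)$, and $2(q-1)$, respectively.
\end{proposition}

For $m=2$, inequality~\eqref{ineq} reads $n(n-c)-c^3\ge0$.

\subsection{Proof of Theorem~\ref{large}}
Here $n=q(q-1)/2$, $c=q$, and $q\ge8$. Hence
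$$
n(n-c)-c^3=\tfrac14\,q^2(q^2-8q+3)>0,
$$
and Theorem~\ref{bound} applies with $m=2$.\qed

\subsection{Proof of Theorem~\ref{passman}}
Here $n=q^2$ and $c=2q-3$. Hence
$$
n(n-c)-c^3=(q^2-5q+5)^2+(2q-1)^2+1>0,
$$
and Theorem~\ref{bound} applies with $m=2$.\qed

\subsection{Proof of Theorem~\ref{small}}
The number of irreflexive basis relations is
$$
h=\frac{n-1}{d(q+1)}=\frac{2^{d-1}-1}{d}.
$$
If $d=3$, then $h=1$. The scheme is then trivial and is determined by its degree, so $s(\cX)=1$. If $d=5$, the claim follows from Theorem~\ref{split} and Theorem~\ref{five} below.

Let $d\ge7$. We have $c/n<1/h$ and $n=(dh+1)(2dh+1)\le3d^2h^2$. Inequality~\eqref{ineq} can be written as $n(c/n)^{2m-1}\le1-c/n$, so it holds as soon as
$$
3d^2\le h^{2m-4}(h-1).
$$
For $m=3$ this is true, because $2^{d-1}\ge(d+1)^2$ and hence $h\ge d+2$. For $m=2$ it says that $2^{d-1}>d(3d^2+1)$, which is true for $d\ge17$. It remains to apply Theorem~\ref{bound}.\qed

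\section{The small Hollmann scheme of degree 496}\label{sec:496}

In this section, $\cX$ is the small Hollmann scheme with $d=5$. Thus $n=496$ and $c=164$.

\subsection{Coordinates}\label{sec:coord}
Let $\mF=\mF_{32}=\mF_2(\omega)$, where $\omega^5=\omega^2+1$. Let $\Tr:\mF\to\mF_2$ be the trace, and put $T_i=\Tr^{-1}(i)$ and $\wp(z)=z^2+z$. Note that $\Tr(\omega)=0$ and $\Tr(1)=\Tr(\omega^5)=1$. By \cite[Theorem~2.1 and Section~3]{HX}, we may take
$$
\Omega=\{(x,y)\in\mF^2:\ \Tr(xy)=1\},
$$
and two pairs of points lie in the same basis relation if and only if the values on them of the symmetric function
$$
\rho\bigl((x,y),(x',y')\bigr)=xy+x'y'+\wp(xy'+x'y)\in T_0
$$
are conjugate over $\mF_2$.

Put $L=\{(1,t):t\in T_1\}$ and $P=\{0,\omega,\omega^4,\omega+\omega^4\}\subset T_0$. Let $\alpha_u=(1,1+u)\in L$ for $u\in P$, and let $\gamma$ be any point outside~$L$.

\begin{theorem}\label{five}
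The four points $\alpha_u$, $u\in P$, together with $\gamma$ split $\cX$.
\end{theorem}

Fix an equitable partition in which these five points are singletons. We show first that it separates points with different first coordinates, then that its classes have at most two points, and finally that it is discrete. We will use the formula
\begin{equation}\label{onL}
\rho\bigl((x,y),(1,t)\bigr)=xy+t+\wp(xt+y),
\end{equation}
and the function $g(z)=\Tr(z^3+z^5)$. This function is constant on conjugates, and
\begin{equation}\label{polar}
g(z+v)+g(z)+g(v)=\Tr\bigl(z(v^2+v^4+v^8+v^{16})\bigr)=\Tr(zv),\qquad z,v\in T_0.
\end{equation}

\subsection{The first coordinate}
Let $V$ be the ring of functions $\Omega\to\mF_2$ that are constant on the classes. We regard a function of $x\in\mF^*$ as a function of the point $(x,y)$. Put
$$
H=\{\pm2^i\bmod 31\}=\{1,2,4,8,15,16,23,27,29,30\}.
$$

\begin{lemma}\label{project}
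If $f(x)=\sum_{e\in\mZ/31}a_ex^e$ belongs to $V$, where $a_e\in\mF$, then so does $\sum_{e\in H}a_ex^e$.
\end{lemma}

\begin{proof}
For $\theta\in T_1\setminus\{1\}$, put $\mu=\theta/(\theta+1)$ and $w_\theta(z)=(-1)^{\Tr(\mu^2z)}$. The integer-valued function $w=\sum_\theta w_\theta$ is constant on conjugates. The set $Y\subseteq\Omega$ on which $f=1$ is a union of classes. By equitability, the integer
$$
N(\alpha)=\sum_{\alpha'\in Y}w(\rho(\alpha,\alpha'))
$$
depends only on the class of $\alpha=(x,y)$.

The points with a given first coordinate $x'$ are $\alpha'=(x',t/x')$, $t\in T_1$. For them, $\rho(\alpha,\alpha')=xy+t+\wp(tx/x'+x'y)$. Up to a term independent of $t$, we therefore have
$$
\Tr(\mu^2\rho(\alpha,\alpha'))=\Tr(\nu t),\qquad\text{where }\ \nu=\mu^2+\mu(\mu+1)\,x/x'.
$$
So the sum of $w_\theta(\rho(\alpha,\alpha'))$ over these $16$ points is $\pm16$ if $\nu\in\mF_2$, and is $0$ otherwise. Now $\nu=0$ exactly when $x'=x/\theta$, and $\nu=1$ exactly when $x'=x\theta$. Hence $N(\alpha)/16$ is an integer, and its residue modulo $2$ is
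$$
\sum_{\theta\in T_1}\bigl(f(x\theta)+f(x/\theta)\bigr)=\sum_ea_ex^e\sum_{\theta\in\mF^*}\Tr(\theta)(\theta^e+\theta^{-e})=\sum_{e\in H}a_ex^e.
$$
Here the added term $\theta=1$ is zero. The last equality holds because $\sum_{\theta\in\mF^*}\theta^j$ is $1$ if $31\mid j$ and is $0$ otherwise.
\end{proof}

Since $2H=H$, the operation in Lemma~\ref{project} keeps a summand $\Tr(ax^e)$ if $e\in H$ and deletes it otherwise.

\begin{lemma}\label{first}
Points in the same class have the same first coordinate.
\end{lemma}

\begin{proof}
Let $\alpha=(x,y)$. By~\eqref{onL}, we have $\rho(\alpha,\alpha_u)=\rho(\alpha,\alpha_0)+\ell(u)$, where the map $\ell(u)=(1+x)u+x^2u^2$ is additive. The $\alpha_u$ are singletons, so $V$ contains the function
\begin{align*}
\sum_{u\in P}g(\rho(\alpha,\alpha_u))&=\Tr\bigl(\ell(\omega)\ell(\omega^4)\bigr)\\
&=\Tr\bigl((1+x^2)\omega^5+(x^2+x^3)(\omega^6+\omega^9)+x^4\omega^{10}\bigr)\\
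&=1+\Tr(\omega^2x)+\Tr(\omega^4x^3).
\end{align*}
We used~\eqref{polar}, the identity $\Tr(z^2)=\Tr(z)$, and $\omega^6+\omega^9=\omega^4$. By Lemma~\ref{project}, $V$ contains $\Tr(\omega^2x)$, and hence also $\Tr(\omega^4x^3)$.

Suppose that $\Tr(ax)\in V$. Then $V$ contains
$$
\Tr(ax)\Tr(\omega^4x^3)=\sum_{i=0}^4\Tr\bigl(a^{2^i}\omega^4x^{2^i+3}\bigr).
$$
Of the exponents $4,5,7,11,19$, only $4$ lies in $H$. So by Lemma~\ref{project}, $V$ contains $\Tr(a\omega^4x^4)=\Tr(a^8\omega x)$. Iterating $a\mapsto a^8\omega$, we get $\Tr(ax)\in V$ for $a$ equal to
$$
\omega^2,\quad\omega^{17}=\omega^4+\omega+1,\quad\omega^{13}=\omega^4+\omega^3+\omega^2,\quad\omega^{12}=\omega^3+\omega^2+\omega,\quad\omega^4.
$$
These five elements span $\mF$ over $\mF_2$, so the five traces determine~$x$.
\end{proof}

\subsection{The second coordinate}

\begin{lemma}\label{second}
If distinct points $\alpha=(x,y)$ and $\beta=(x,y+\delta)$ lie in the same class, then $\delta=x+1$.
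\end{lemma}

\begin{proof}
Put $\varepsilon=\delta(\delta+x+1)$ and suppose that $\varepsilon\ne0$. Let $Z$ be the set of $z\in T_0$ that are conjugate to $z+\varepsilon$. For $1\le i\le4$, the additive map $z\mapsto z^{2^i}+z$ has kernel $\mF_2$ and so is injective on~$T_0$. Hence $|Z|\le4$. By~\eqref{onL}, we have $\rho(\beta,\lambda)=\rho(\alpha,\lambda)+\varepsilon$ for all $\lambda\in L$. Thus
\begin{equation}\label{inZ}
\rho(\alpha,\lambda)\in Z\quad\text{for every singleton }\lambda\in L.
\end{equation}

First let $x=1$. Then $\varepsilon=\delta^2$ and $\rho(\alpha,\alpha_u)=z_0+u^2$, where $z_0=\rho(\alpha,\alpha_0)$. By~\eqref{inZ}, it follows that $Z=\{z_0+u^2:u\in P\}$. Since $Z+\varepsilon=Z$, we get $\delta\in P$. Moreover, $g(z+\varepsilon)=g(z)$ for $z\in Z$, so $\Tr(z\varepsilon)$ is constant on $Z$ by~\eqref{polar}. Hence $\Tr(u\delta)=0$ for all $u\in P$. This is impossible, because the product of any two distinct nonzero elements of $P$ has trace $\Tr(\omega^5)=1$.

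For $x=1$, the assumption $\varepsilon\ne0$ is automatic. Together with Lemma~\ref{first}, the previous paragraph therefore shows that every point of $L$ is a singleton.

Now let $x$ be arbitrary. Expression~\eqref{onL} is a polynomial of degree $2$ in $t$, so it takes at least $8$ values on~$T_1$. By~\eqref{inZ}, all of them lie in $Z$, a contradiction. Thus $\varepsilon=0$, that is, $\delta=x+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{five}}
Consider the involution $\tau:(x,y)\mapsto(x,y+x+1)$. It adds $\wp(x)$ to $xy$, and adds $x+x'$ to $xy'+x'y$. Hence it preserves both $\Omega$ and~$\rho$. Also $\gamma^\tau\ne\gamma$, because $\gamma\notin L$.

Suppose that $\alpha$ is not a singleton. By Lemmas~\ref{first} and~\ref{second}, its class is $\{\alpha,\alpha^\tau\}$. Since $\gamma$ is a singleton,
$$
r(\alpha,\gamma)=r(\alpha^\tau,\gamma)=r(\alpha,\gamma^\tau),
$$
that is, $\alpha\in c(\gamma,\gamma^\tau)$. So there are at least $496-164>164$ singletons, and the partition is discrete by Lemma~\ref{many}.\qed

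\section{Concluding remarks and open problems}

\subsection{Schemes with the same parameters}
The group plays no role in Section~\ref{sec:appl}. Except for $d=5$ in Theorem~\ref{small}, our bounds therefore hold for every pseudocyclic scheme with the degree and valency of an exceptional one, whether or not it comes from a group.

\subsection{Point extensions}
The paper~\cite{CHPV} also contains structural results on point extensions, for example their schurity for the large Hollmann schemes. Our argument bypasses these results and does not reprove them.

\subsection{Exact values}
We do not know whether $s(\cX)\le2$ for the four small Hollmann schemes with $d=5,7,11,13$. By Theorem~\ref{split}, it would suffice to split each of them by three points. For every other exceptional scheme, $s(\cX)$ is $1$ or $2$, and our method does not decide which.

\begin{thebibliography}{10}

\bibitem{B}
L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. (2) \textbf{113} (1981), 553--568.

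\bibitem{CHPV}
G.~Chen, J.~He, I.~Ponomarenko, and A.~Vasil'ev, \emph{A characterization of exceptional pseudocyclic association schemes by multidimensional intersection numbers}, Ars Math. Contemp. \textbf{21} (2021), \#P1.10; arXiv:2008.04006.

\bibitem{CP}
G.~Chen and I.~Ponomarenko, \emph{Coherent Configurations}, Central China Normal University Press, Wuhan, 2019.

\bibitem{EP}
S.~Evdokimov and I.~Ponomarenko, \emph{Separability number and Schurity number of coherent configurations}, Electron. J. Combin. \textbf{7} (2000), \#R31.

\bibitem{HX}
H.~D.~L.~Hollmann and Q.~Xiang, \emph{Pseudocyclic association schemes arising from the actions of $\mathrm{PGL}(2,2^m)$ and $\PGaL(2,2^m)$}, J. Combin. Theory Ser.~A \textbf{113} (2006), 1008--1018; arXiv:math/0503570.

\bibitem{LPS}
M.~W.~Liebeck, C.~E.~Praeger, and J.~Saxl, \emph{The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5023--5037.

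\bibitem{MP}
M.~Muzychuk and I.~Ponomarenko, \emph{On pseudocyclic association schemes}, Ars Math. Contemp. \textbf{5} (2012), 1--25.

\bibitem{P}
I.~Ponomarenko, \emph{On the separability of cyclotomic schemes over finite field}, arXiv:2006.13592 (2020).

\bibitem{PV}
I.~Ponomarenko and A.~Vasil'ev, \emph{Cartan coherent configurations}, J. Algebraic Combin. \textbf{45} (2017), 525--552.

\bibitem{R}
G.~Ryabov, \emph{On separability of Tatra association schemes}, arXiv:2605.07672 (2026).

\end{thebibliography}

\end{document}
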